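\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\trd}{trd}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title[]{Artin $\mathscr{L}$-invariants and \\ the Strong Stark Conjecture}
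\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Macias Castillo and Seo deduced from the leading term conjecture that certain components of the $a$-th derived Artin $\sL$-invariants lie in higher Fitting invariants of Selmer groups. For every $a\ge 1$ we prove such a containment for all components, with the best possible uniform constants. We assume only the Strong Stark Conjecture, and show that this hypothesis is also necessary. The result is unconditional, at every prime, for function fields, for the minus part of any Galois CM extension, and for any extension of number fields whose Galois group has a rational character table. We also remove the numerical factor from the annihilation theorem for Chinburg-Stark elements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{setup} This article concerns the integral properties of the numbers that Stark's conjecture predicts to be algebraic. Let $L/K$ be a finite Galois extension of global fields with group $G$. Let $S$ be a finite non-empty set of places of $K$ that includes the archimedean and the ramified places. Let $T$ be a finite set of places, disjoint from $S$, for which the group $U:=\co^\times_{L,S,T}$ of $S$-units of $L$ congruent to $1$ at all places above $T$ is torsion-free. We write $X$ for the group of formal $\ZZ$-linear combinations of places of $L$ above $S$ with coefficient sum zero, and
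\[ R:\RR\otimes U\xrightarrow{\sim}\RR\otimes X,\qquad u\mapsto-{\sum}_w\log|u|_w\cdot w\]
for the Dirichlet regulator. For each place $v$ of $K$ we choose a place $w_v$ of $L$ above $v$, with decomposition group $G_v$ and, if $v\notin S$, Frobenius element $\sigma_v$.

We write $\zeta(-)$ for the centre of a ring and $\widehat G$ for the set of irreducible complex characters of $G$. For $\chi\in\widehat G$ let $V_\chi$ be a representation of character $\chi$, let $e_\chi$ be the associated idempotent of $\zeta(\CC[G])$, and let $\check\chi$ be the contragredient. The order of vanishing $r(\chi)$ at $s=0$ of the $S$-truncated Artin $L$-series $L_S(\chi,s)$ is the multiplicity of $\chi$ in $\CC\otimes X$ \cite[Ch. I, Prop. 3.4]{tate}. With $L_S^*(\chi,0)$ denoting the leading term, we set
\[ \theta:=\sum_{\chi}L_S(\check\chi,0)e_\chi,\qquad \theta^*:=\sum_{\chi}L^*_S(\check\chi,0)e_\chi,\qquad \gamma_T:=\prod_{v\in T}\Nrd(1-\sigma_v^{-1}{\rm N}v),\]
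where $\Nrd$ is the reduced norm. For $\varphi\in\Hom_G(U,X)$ and an integer $a\ge 0$ we define
\[ \sL(\varphi):=\theta^*\cdot\Nrd(\varphi\circ R^{-1}),\qquad \sL^a(\varphi):=\sum_{r(\chi)=a\chi(1)}e_\chi\sL(\varphi).\]
The element $\sL^a(\varphi)$ of $\zeta(\RR[G])$ is the `$a$-th derived Artin $\sL$-invariant' of Burns, Macias Castillo and Seo \cite{bms}. They compare it with the lattice
\[ \cF^a:=\iota_\#\bigl(\Fit^{{\rm tr},a}_{\ZZ[G]}(\cS_S^T(L))\bigr)\subset\zeta(\QQ[G]).\]
Here $\cS_S^T(L)$ is the Selmer group of $\mathbb{G}_m$ defined in \cite{bks}, $\Fit^{{\rm tr},a}$ is the non-commutative Fitting invariant of Burns and Sano \cite{bs}, and $\iota_\#$ is the linear extension of $g\mapsto g^{-1}$.

The main theorem \cite[Th. 1.1]{bms} applies to a prime $p$ in two situations. Either $K$ is a function field, or $K$ is totally real, $L$ is CM, $p$ is odd and $G$ has abelian Sylow $p$-subgroups. It states that for $0\le a<|S|-1$ one has
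\begin{equation}\label{old} p^te_a\cdot\gamma_T\cdot\sL^a(|G|\varphi)\in\ZZ_{(p)}\otimes\cF^a,\end{equation}
where $e_a$ is an explicit central idempotent and $t\ge 0$ is minimal with $p^te_a\in\ZZ_{(p)}[G]$.

The hypotheses are there because the proof uses the leading term conjecture, which for number fields is the equivariant Tamagawa number conjecture for $\mathbb{G}_m$. The idempotent is a further restriction. A character $\chi$ can contribute to $e_a\sL^a(\varphi)$ only if, for every $v\in S$, the group $G_v$ fixes either all of $V_\chi$ or no non-zero vector. For instance, if $G$ is simple and non-abelian and $|G_v|=2$ for some $v\in S$, then the left hand side of (\ref{old}) is zero for all $a<|S|-1$.

\subsection{}\label{results} For $a\ge 1$ we shall dispense with the idempotent. We shall also replace the leading term conjecture by its version over a maximal order, namely the Strong Stark Conjecture of Chinburg \cite{chinomega}, which is known in many more cases.

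\begin{theorem}\label{A} Let $L/K$ be any finite Galois extension of global fields and let $a\ge1$. Let $\epsilon$ be an idempotent of $\zeta(\QQ[G])$ such that the Strong Stark Conjecture holds for all $\chi$ with $\epsilon e_\chi\ne0$. Then for all $\varphi\in\Hom_G(U,X)$ and all $x\in\zeta(\ZZ[G])$ with $x\theta=0$ one has
\begin{equation}\label{new} x\cdot\epsilon\cdot\gamma_T\cdot\sL^a(|G|\varphi)\in\cF^a.\end{equation}
In particular, (\ref{new}) holds with $x=1$ if $\theta=0$, and it always holds with $x=|G|$.

The hypothesis on $\epsilon$ is satisfied in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is a function field and $\epsilon=1$;
\item[(ii)] $K$ is totally real, $L$ is CM with complex conjugation $\tau$, and $\epsilon=(1-\tau)/2$;
\item[(iii)] all characters of $G$ are rational-valued (for example, $G$ is a symmetric group) and $\epsilon=1$;
\item[(iv)] $L$ is abelian over $\QQ$ and $\epsilon=1$.
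\end{itemize}
\end{theorem}

If $a\ge1$, then the idempotents of \cite[\S7.2.3, \S7.3]{bms} satisfy $e_a\theta=0$. Taking $x$ to be a prime-to-$p$ multiple of $p^te_a$ therefore recovers (\ref{old}), now with no condition on $p$ or on the Sylow subgroups.

The condition $\theta=0$ is mild. Provided $|S|>1$, it holds if some place of $S$ splits completely, and it holds for all extensions of number fields unless $K$ is totally real and $L$ has a CM subfield. Theorem \ref{main} is a finer statement. It has smaller constants at places with small decomposition group, and it includes the characters for which $\chi(1)$ does not divide $r(\chi)$.

One might hope to delete $x$ or $|G|$ from (\ref{new}), or to weaken the hypothesis. Our second result shows that none of this is possible.

\begin{theorem}\label{B} Let $\kappa>1$ be an integer.
\begin{itemize}
\item[(i)] For each $a\ge1$ there exist $L/K$ cyclic of degree $\kappa$, and $S$, $T$, $\varphi$, such that $j\cdot\gamma_T\sL^a(|G|\varphi)$ lies in $\cF^a$ only if $|G|$ divides the integer $j$.
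\item[(ii)] For each $a\ge2$ there exist $L/K$ cyclic of degree $\kappa$, and $S$, $T$, $\varphi$, such that $\theta=0$ and $\gamma_T\sL^a(j\varphi)$ lies in $\cF^a$ only if $|G|$ divides $j$. For odd $\kappa$ one can take $K=\QQ$.
\item[(iii)] Let $L/K$ be any Galois extension of number fields. The Strong Stark Conjecture holds for all characters of all subgroups of $G$ if and only if every cyclic extension $L'/K'$ with $K\subseteq K'\subseteq L'\subseteq L$ satisfies (\ref{new}), with $x=\epsilon=1$, for all $a\geq 1$, all $S$ and $T$ with $\theta=0$, and all $\varphi$.
\end{itemize}
\end{theorem}

Thus (\ref{new}) for all number fields is equivalent to the Strong Stark Conjecture, which we do not prove. Nor do we add anything to the case $a=0$ of (\ref{old}), which is a form of the non-abelian Brumer-Stark Conjecture.

The last result concerns the units studied by Stark and by Chinburg \cite{chin}. Let $e_{[\chi]}$ be the sum of the $e_\psi$ over the Galois conjugates $\psi$ of $\chi$. We write $\co_\chi$ and $\mathfrak D_\chi$ for the ring of integers and the different of the number field $\zeta(\QQ[G])e_{[\chi]}$, and set $\mathfrak f_\chi:=|G|\chi(1)^{-1}\mathfrak D_\chi^{-1}$.

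\begin{theorem}\label{C} Let $K$ be a number field and $|S|>1$. Let $\chi\in\widehat G$ be a non-trivial character with $r(\chi)=1$ for which the Strong Stark Conjecture holds. Let $v_1$ be the unique place in $S$ with $V_\chi^{G_{v_1}}\neq0$, and let $S'$ consist of $v_1$ and the archimedean places.

Then for each $y\in\mathfrak f_\chi$ there is a unique $\varepsilon\in\co_{L,S',T}^\times$ with $R(\varepsilon)=y\gamma_T\theta^*\cdot w_{v_1}$. For every $\phi\in\Hom_G(\co^\times_{L,S',T},\ZZ[G])$ the element $\phi(\varepsilon)$ annihilates the ray class group $\Cl^T_{S'}(L)$ of $\co_{L,S'}$ modulo the places above $T$.
\end{theorem}

Suppose that $\chi$ is rational-valued of degree two, that $v_1$ is archimedean and that $y=\sum_g\chi(g)g^{-1}$. Then $\varepsilon$ is, up to sign, the unit of \cite[Th. 1.2]{bms}, where annihilation is proved for $2^{-2}|G|^3\phi(\varepsilon)$. For other $\chi$, the ideal $\mathfrak f_\chi$ accounts for the sum over conjugate characters that occurs in \cite{chin}.

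\subsection{} The Strong Stark Conjecture has been combined with conductor formulas before, by Burns and Johnston \cite{bj}, Burns \cite{dals} and Nickel \cite{nickel}, to produce annihilators of class groups. For related results on abelian extensions see Bullach and Macias Castillo \cite{bm}. The idea that the vanishing of all $L$-series of an abelian extension improves integrality underlies the conjecture of Emmons and Popescu \cite{ep}.

The new ingredient here is in \S\ref{alg}. We border a presentation matrix so that its reduced norm has small valuation at one chosen character, and vanishes at every non-conjugate character $\psi$ with $r(\psi)>0$. In \S\ref{selmer} we relate bordered matrices to Selmer groups and to the Strong Stark Conjecture. In \S\ref{arith} we prove the main result, and with it Theorems \ref{A} and \ref{B}(iii). The rest of Theorem \ref{B}, and Theorem \ref{C}, are proved in \S\ref{special}.

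\section{Non-commutative algebra}\label{alg}

In this section $G$ is any finite group, $p$ is a prime and $\Lambda:=\ZZ_p[G]$. Maps of left modules are written on the right. Thus matrices act on row vectors, and $fg$ means $f$ followed by $g$.

\subsection{Simple components}\label{notation} Fix a primitive idempotent $e$ of $\zeta(\QQ_p[G])$. Set $A:=\QQ_p[G]e$ and $E:=\zeta(A)$, and let $\co$ be the valuation ring of $E$, with maximal ideal $\mathfrak p$. By \cite[Th. 17.3]{reiner} we can identify $A$ with $\Mat_m(D)$, for a division algebra $D$ with maximal order $\Delta$, in such a way that $\Lambda e\subseteq\cM:=\Mat_m(\Delta)$. Let $s$ be the index of $D$. Then $n:=ms$ is the degree of the characters that belong to $e$. We write $|\cdot|$ for the absolute value on $D$, and $\nu$ for the reduced norm of a square matrix over $D$ or of an endomorphism of a $D$-vector space.

Let $W=D^m$ be the $(D,A)$-bimodule of row vectors. For a finitely generated $\Lambda$-module $Z$ we set $Z_W:=W\otimes_\Lambda Z$, and we use the same subscript for maps. An endomorphism $u$ of $Z$ satisfies $\Nrd(u)e=\nu(u_W)$, and we abbreviate this element to $\nu(u)$. If $\dim_DZ_W=k$, then a basis of $Z_W$ identifies $e(\QQ_p\otimes Z)$ with $\Mat_{m\times k}(D)$, by sending $z$ to the matrix of $w\mapsto w\otimes z$.

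Let $c$ be a generator of $|G|n^{-1}\mathfrak D_{E/\QQ_p}^{-1}$, so that $|G|e\in nc\co$. The coefficient of $\sigma\in G$ in an element $y$ of $A$ is $n|G|^{-1}{\rm Tr}_{E/\QQ_p}(\trd(\sigma^{-1}y))$, where $\trd$ is the reduced trace. Hence
\begin{equation}\label{cond} \trd(\sigma y)\in\co\ \text{ for all }\sigma\in G\quad\Longrightarrow\quad cy\in\Lambda.\end{equation}
In particular $c\cM\subseteq\Lambda$, as in Jacobinski's conductor formula \cite[\S27]{cr}.

We shall often use the following `extension property'. If $Z'\subseteq Z$ are $\Lambda$-lattices and $Z/Z'$ is torsion-free, then every homomorphism $Z'\to\Lambda$ extends to $Z$. This holds because $\Hom_\Lambda(-,\Lambda)\cong\Hom_{\ZZ_p}(-,\ZZ_p)$. The same is true over $\ZZ[G]$.

\subsection{Maps that factor through free modules} The following lemma lets us choose a matrix one row at a time.

\begin{lemma}\label{rows} Let $k\geq 1$, let $\Gamma\in\Mat_{l\times k}(D)$ and let $\cZ$ be an additive subgroup of $\Mat_{k\times l}(D)$. Write $\cZ_i$ for the group of $i$-th rows of those elements of $\cZ$ whose first $i-1$ rows vanish. Let $z_0,z^*\in\Mat_{k\times l}(D)$, and assume that for each $i$ the $i$-th row $z_i^*$ of $z^*$ lies in $\cZ_i$.
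\begin{itemize}
\item[(i)] There exists $z\in z_0+\cZ$ with $|\nu(z\Gamma)|\ge|\nu(z^*\Gamma)|$.
\item[(ii)] If also $\Delta z_k^*\subseteq\cZ_k$, then $\{\nu(z\Gamma):z\in z_0+\cZ\}$ contains a coset of $\nu(z^*\Gamma)\co$.
\end{itemize}
\end{lemma}

\begin{proof} We may assume $\nu(z^*\Gamma)\ne0$. For a matrix $z$, let $z^{(i)}$ have the first $i$ rows of $z$ and the last $k-i$ rows of $z^*$. Suppose that $z\in z_0+\cZ$ satisfies $|\nu(z^{(i-1)}\Gamma)|\ge|\nu(z^*\Gamma)|$, as every $z$ does when $i=1$.

For a row vector $u$, let $\lambda(u)$ be the $i$-th entry of $u\Gamma(z^{(i-1)}\Gamma)^{-1}$. Then $\lambda$ is left $D$-linear and $\lambda(z_i^*)=1$. The matrix $z^{(i)}\Gamma(z^{(i-1)}\Gamma)^{-1}$ differs from the identity only in its $i$-th row. So, if $u$ is the $i$-th row of $z$, then
\begin{equation}\label{step}\nu(z^{(i)}\Gamma)=\nu(\lambda(u))\cdot\nu(z^{(i-1)}\Gamma).\end{equation}
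By adding an element of $\cZ$ to $z$ we can replace $u$ by $u+z_i^*$ without changing $z^{(i-1)}$. At least one of $\lambda(u)$ and $\lambda(u)+1$ has absolute value at least $1$. We can thus arrange that $|\nu(z^{(i)}\Gamma)|\ge|\nu(z^*\Gamma)|$, and claim (i) follows by induction.

In the setting of claim (ii), at the last step we can add any element of $\Delta$ to $\lambda(u)$. By (\ref{step}), it therefore suffices to show that $\nu(\delta+\Delta)\supseteq\nu(\delta)+\co$ for all $\delta\in D$. If $\delta\in\Delta$, this holds because $\nu(\Delta)=\co$. Otherwise $\nu(\delta)^{-1}\co=\mathfrak p^j$ with $j\ge1$, and $\mathfrak p^j\Delta\subseteq\delta^{-1}\Delta$ since $|\nu(\delta)|=|\delta|^s\ge|\delta|$. Now $D$ has an unramified maximal subfield \cite[\S14]{reiner}, and so $\nu(1+\mathfrak p^j\Delta)\supseteq1+\mathfrak p^j$. It follows that $\nu(\delta+\Delta)\supseteq\nu(\delta)(1+\mathfrak p^j)=\nu(\delta)+\co$.
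\end{proof}

By symmetry, the lemma also holds for columns in place of rows, and these may be taken in the reverse order.

\begin{proposition}\label{factor} Let $Z$ be a $\Lambda$-lattice on which $e$ acts as the identity. Set $k:=\dim_DZ_W$, and let $d$ be an integer with $1\le k\le dm$. Then there exists $g\in\Hom_\Lambda(\Lambda^d,Z)$ such that $\{\nu(fg):f\in\Hom_\Lambda(Z,\Lambda^d)\}$ contains a coset of $c^{sk}\co$.
\end{proposition}

\begin{proof} We regard $Z$ as a full lattice in $\Mat_{m\times k}(D)$, and identify maps $f$ and $g$ with the matrices of $f_W$ and $g_W$. Then $\Hom_\Lambda(\Lambda^d,Z)$ is the group $Z^d$ of $dm\times k$ matrices formed by stacking $d$ elements of $Z$, and
\[ \Hom_\Lambda(Z,\Lambda^d)=\cZ:=\{f\in\Mat_{k\times dm}(D):Zf\subseteq\Lambda^d\}.\]
Let $Z(i)$ be the submodule of $Z$ of matrices whose columns after the $i$-th vanish, and let $\Omega_i$ be the set of their $i$-th columns. Then $Z/Z(i)$ is torsion-free, and $\Omega_i$ is a full $\Lambda$-lattice in the space of columns of length $m$.

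We first construct, for $1\le i\le k$, rows $w_i\in D^{dm}$ and columns $t_i\in\Omega_i^d$ with
\begin{equation}\label{triang} w_it_j=0\ \text{ for }j<i,\qquad w_it_i=1,\qquad w_i\Omega_i^d\subseteq\Delta.\end{equation}
Given $t_1,\dots,t_{i-1}$, there is a non-zero row $w$ that kills them all, since $i-1<dm$. Choose $t_i\in\Omega_i^d$ with $|wt_i|$ maximal. Then $wt_i\ne0$, and $w_i:=(wt_i)^{-1}w$ has the required properties.

Let $f^*$ be the matrix with rows $cw_i$ and $g^*$ the matrix with columns $t_i$. By (\ref{triang}), the product $f^*g^*$ is triangular with diagonal entries $c$, and so $\nu(f^*g^*)=c^{sk}$. The column version of Lemma \ref{rows}(i) now gives $g\in Z^d$ with $|\nu(f^*g)|\ge|c|^{sk}$.

By Lemma \ref{rows}(ii) with $\Gamma=g$, it remains to prove that $\Delta cw_i\subseteq\cZ_i$ for each $i$. Fix $\delta\in\Delta$, and let $w\in D^m$ be one of the $d$ blocks of $\delta w_i$. Then $w\Omega_i\subseteq\Delta$. For $t\in\Omega_i$ and $\sigma\in G$, the element $tw$ of $A$ thus satisfies $\trd_A(\sigma tw)=\trd_D(w\sigma t)\in\co$. So $ctw\in\Lambda$, by (\ref{cond}).

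It follows that $z\mapsto(i\text{-th column of }z)\cdot\delta cw_i$ is a homomorphism $Z(i)\to\Lambda^d$. It extends to an element $f$ of $\cZ$. Since $Z(i)$ spans the space of all matrices supported on the first $i$ columns, the first $i-1$ rows of $f$ vanish and its $i$-th row is $\delta cw_i$.
\end{proof}

\subsection{Bordered matrices}\label{border} Fix $M\in\Mat_N(\Lambda)$. For the rest of \S\ref{alg} we write $U$ for the kernel of $M$ on $\Lambda^N$, $X$ for its cokernel modulo torsion, and $\varrho:\Lambda^N\to X$ for the projection. Note that $\QQ_p\otimes U\cong\QQ_p\otimes X$.

Over $\QQ_p[G]$, choose a projection $\pi$ of $\QQ_p[G]^N$ onto $\QQ_p\otimes U$ and a section $\varsigma$ of $\varrho$. For $\varphi\in\Hom_\Lambda(U,X)$ set
\[ M_\varphi:=M+\pi\varphi\varsigma,\qquad \ell(\varphi):=\Nrd(M_\varphi)\in\zeta(\QQ_p[G]).\]
A change of $\pi$ or $\varsigma$ multiplies $M_\varphi$ by a unipotent matrix, so it does not affect $\ell(\varphi)$. One has $\ell(\varphi)e\ne0$ if and only if $\varphi_W$ is bijective.

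For $a\ge1$ we define $\cB^a(M)$ to be the $\ZZ_p$-span of the reduced norms of all matrices
\begin{equation}\label{Q} Q=\begin{pmatrix}M&B\\ C&H\end{pmatrix}\in\Mat_{N+a}(\Lambda).\end{equation}
Multiplying the last row by $z\in\Lambda$ shows that $\cB^a(M)$ is stable under $\Nrd(z)$.

\begin{lemma}\label{schur} Let $\hat f:X\to\Lambda^a$ and $\hat g:\Lambda^a\to X$ be homomorphisms, and assume that $\varphi_W$ and $(\hat f\hat g)_W$ are bijective. Choose $B:\Lambda^N\to\Lambda^a$ extending $\varphi\hat f$ and $C:\Lambda^a\to\Lambda^N$ with $C\varrho=\hat g$. Set $V:=\ker(\hat g_W)$, so that $W^a=\im(\hat f_W)\oplus V$, and write $H_V$ for the $(V,V)$-block of $H_W$. Then there is an endomorphism $H_0$ of $V$ such that, for all $H\in\Mat_a(\Lambda)$, the matrix (\ref{Q}) satisfies
\[ \nu(Q)=\pm\,\ell(\varphi)\cdot\nu(\hat f\hat g)\cdot\nu(H_V-H_0).\]
\end{lemma}

\begin{proof} We work with $D$-vector spaces and omit the subscript $W$ on maps. Identify $X_W$ with its image under $\varsigma$, so that $W^N=\im(M)\oplus X_W$. The map $M_\varphi$ agrees with $M$ on $\ker(\pi)$, which it sends onto $\im(M)$. It agrees with $\varphi$ on $U_W$, which it sends onto $X_W$. Hence $M_\varphi^{-1}M$ is the projection onto $\im(M)$, and $M_\varphi^{-1}B$ restricts to $\hat f$ on $X_W$.

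Multiplying the first block row of $Q$ on the left by $M_\varphi^{-1}$ thus gives the first of the matrices
\[ \begin{pmatrix}1&0&B_1\\0&0&\hat f\\ C_1&\hat g&H\end{pmatrix},\qquad
\begin{pmatrix}0&\hat f\\ \hat g&H-C_1B_1\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\ \hat f\hat g&*&*\\0&*&H_V-H_0\end{pmatrix},\]
with $B_1$ and $C_1$ independent of $H$. Clearing the first column shows that the second matrix has the same reduced norm. It becomes the third if we decompose $W^a$ as $\im(\hat f)\oplus V$, identify $\im(\hat f)$ with $X_W$ by means of $\hat f$, and let $H_0$ be the $(V,V)$-block of $C_1B_1$. The third matrix has reduced norm $\pm\nu(\hat f\hat g)\nu(H_V-H_0)$.
\end{proof}

Given an integer $b\ge0$, we say that a primitive idempotent $e'$ of $\zeta(\QQ_p[G])$ is `$b$-small' if $\dim_{\QQ_p}e'(\QQ_p\otimes X)\le b\cdot\dim_{\QQ_p}e'\QQ_p[G]$. Only the case $b=0$ of the next result, in which $\mu=1$, is needed for Theorem \ref{A}.

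\begin{theorem}\label{algthm} Let $a$ and $b\geq 0$ be integers with $bm<\dim_DX_W\le am$. Let $\alpha:X\to\Lambda^b$ and $\beta:\Lambda^b\to X$ be homomorphisms with $\mu:=\nu(\beta\alpha)\ne0$, and let $\varphi\in\Hom_\Lambda(U,X)$.
\begin{itemize}
\item[(i)] For each $y\in\mu c^{(a-b)n}\ell(\varphi)\co$ there exists $y'\in\cB^a(M)$ such that $y'e'=ye'$ for all $e'$ that are not $b$-small.
\item[(ii)] If $x\in\zeta(\Lambda)$ annihilates every $b$-small idempotent, then
\[ x\cdot\mu|G|^{(a-b)n}\ell(\varphi)\co\subseteq\cB^a(M).\]
\end{itemize}
\end{theorem}

\begin{proof} We may assume $\varphi_W$ is bijective. Let $\mathcal Y$ be the additive group of all $y\in E$ for which an element $y'$ as in claim (i) exists. Set $d:=a-b$, and let $Z$ be the kernel of the map $eX\to A^b$ induced by $\alpha$. Since $\mu\ne0$, the map $\alpha_W$ is surjective. So $k:=\dim_DZ_W=\dim_DX_W-bm$ satisfies $1\le k\le dm$.

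Choose $g:\Lambda^d\to Z$ as in Proposition \ref{factor}, and lift it through $X\to eX$ to a map $\tilde g:\Lambda^d\to X$. Any $f:Z\to\Lambda^d$ extends to $eX$, and so gives a map $\tilde f:X\to eX\to\Lambda^d$ with image in $A^d$. We define
\[ \hat f:=(\alpha,\tilde f):X\to\Lambda^b\oplus\Lambda^d,\qquad \hat g:=\begin{pmatrix}\beta\\ \tilde g\end{pmatrix}:\Lambda^b\oplus\Lambda^d\to X.\]
The endomorphism $\hat f\hat g=\alpha\beta+\tilde f\tilde g$ of $X_W$ preserves $Z_W$. It acts as $fg$ on $Z_W$ and as $\beta\alpha$ on $X_W/Z_W\cong W^b$. Hence $\nu(\hat f\hat g)=\mu\cdot\nu(fg)$.

Assume that $\nu(fg)\ne0$ and form $Q$ as in Lemma \ref{schur}, with any $H$. Let $e'\ne e$ be a primitive central idempotent that is not $b$-small. As $\tilde f$ has image in $A^d$, the map $B$ sends $e'(\QQ_p\otimes U)$ into $e'\QQ_p[G]^b\oplus0$, which has strictly smaller dimension. So there is a non-zero $u$ in $e'(\QQ_p\otimes U)$ with $(u,0)Q=0$. Thus $\Nrd(Q)e'=0$, and Lemma \ref{schur} gives
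\begin{equation}\label{inY} \mu\cdot\ell(\varphi)\cdot\nu(fg)\cdot\nu(H_V-H_0)\in\mathcal Y.\end{equation}
Here $V$ has dimension $j:=dm-k$.

Suppose $j=0$. Then the last factor in (\ref{inY}) is $1$, and $sk=dn$. Varying $f$, we see from Proposition \ref{factor} that $\mathcal Y$ contains a coset of $\mu c^{dn}\ell(\varphi)\co$.

Suppose $j>0$. By Proposition \ref{factor} we can fix $f$ with $|\nu(fg)|\ge|c|^{sk}$. The lattice $V\cap\Delta^{am}$ is a direct summand of $\Delta^{am}$, so each of its endomorphisms extends to $\Delta^{am}$. Also $c\Mat_{am}(\Delta)\subseteq\Mat_a(\Lambda)$. With respect to a basis of this lattice, every element of $c\Mat_j(\Delta)$ therefore occurs as $H_V$. We apply Lemma \ref{rows}(ii) with $\cZ=c\Mat_j(\Delta)$, $z_0=-H_0$, $z^*=c\cdot 1$ and $\Gamma=1$. It shows that the values $\nu(H_V-H_0)$ include a coset of $c^{sj}\co$. Since $s(k+j)=dn$, the group $\mathcal Y$ again contains a coset of $\mu c^{dn}\ell(\varphi)\co$.

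In both cases $\mathcal Y$ then contains $\mu c^{dn}\ell(\varphi)\co$ itself. This proves claim (i).

For claim (ii), set $\eta:=\Nrd(x)$ if $xe\in\co^\times$, and $\eta:=\Nrd(1+nx)-1$ if $xe\in\mathfrak p$. Then $\eta$ preserves $\cB^a(M)$ and annihilates every $b$-small idempotent. In the notation of claim (i) one therefore has $\eta y=\eta y'$, and so
\begin{equation}\label{eta} \eta\cdot\mu c^{dn}\ell(\varphi)\co\subseteq\cB^a(M).\end{equation}
In the first case $\eta e$ is a unit. In the second,
\[ \eta e=n^2xe\cdot\Bigl(1+\sum_{i=2}^n\binom ni n^{i-2}(xe)^{i-1}\Bigr)\in n^2x\co^\times.\]
Thus $n^2x\co\subseteq\eta\co$ in both cases. Finally $n^2$ divides $n^{dn}$, since $d\ge1$. Hence $x|G|^{dn}\co\subseteq xn^{dn}c^{dn}\co\subseteq\eta c^{dn}\co$, and claim (ii) follows from (\ref{eta}).
\end{proof}

\subsection{Elementary divisors} The matrix $M_W\in\Mat_{Nm}(\Delta)$ becomes diagonal after multiplication on each side by a suitable element of ${\rm GL}_{Nm}(\Delta)$ \cite[Th. 17.7]{reiner}. Let $h\in\co$ be the product of the reduced norms of the non-zero diagonal entries. We also define lattices $\mathcal U:=U_W\cap\Delta^{Nm}$ in $U_W$ and $\mathcal X:=\Delta^{Nm}\varrho_W$ in $X_W$.

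\begin{lemma}\label{smith} \
\begin{itemize}
\item[(i)] If $\Phi$ is the matrix of $\varphi_W$ with respect to $\Delta$-bases of $\mathcal U$ and $\mathcal X$, then $\ell(\varphi)\co=h\nu(\Phi)\co$.
\item[(ii)] If a column vector $z\in\Lambda^N$ satisfies $ze\in M\cdot A^N$, then $z\cdot hc\cM\subseteq M\cdot\Lambda^N$.
\end{itemize}
\end{lemma}

\begin{proof} For claim (i), use bases of source and target in which $M_W$ is diagonal, and take $\pi$ and $\varsigma$ to be the corresponding coordinate maps. For claim (ii), note that $h\delta^{-1}\in\Delta$ for each non-zero diagonal entry $\delta$. As $ze\in\cM^N\cap M\cdot A^N$, it follows that $zh\in M\cdot\cM^N$. Now multiply on the right by $c\cM\subseteq\Lambda$.
\end{proof}

\section{Fitting invariants of Selmer groups}\label{selmer}

We return to the notation of \S\ref{setup}, and write $Z_p$ for $\ZZ_p\otimes_\ZZ Z$.

\subsection{Presentations}\label{pres} We need three properties of the invariant $\Fit^{{\rm tr},a}_{\ZZ[G]}(Z)$, for which see \cite[\S3]{bs} or \cite[\S2.2]{bms}.
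\begin{itemize}
\item[(F1)] It is a finitely generated subgroup of $\zeta(\QQ[G])$.
\item[(F2)] Suppose that a square matrix over $\ZZ[G]$ presents a module that surjects onto $Z$. Then the invariant contains the reduced norm of any matrix over $\ZZ[G]$ obtained from this one by changing $a$ rows.
\item[(F3)] If $G$ is abelian, then it is the classical $a$-th Fitting ideal of $Z$.
\end{itemize}

Let $C_{L,S,T}$ be the Weil-\'etale complex of \cite[\S2]{bks}, normalised as in \cite[\S5.1]{bms}. It is represented by a map $P^0\to P^1$ of finitely generated projective $\ZZ[G]$-modules of equal rank. The kernel of this map is $U$, its cokernel modulo torsion is $X$, and the cokernel of its $\ZZ$-linear dual is $\cS_S^T(L)$ (see \cite[\S3.3.2 and Rem. 3.5(ii)]{bms}). After adding a projective module to both terms, we may assume $P^0=\ZZ[G]^N$.

Fix a prime $p$. By Swan's theorem and Roiter's lemma \cite[(32.11), (31.6)]{cr}, there is an injection $P^1\to\ZZ[G]^N$ with finite cokernel of order prime to $p$. We write $M\in\Mat_N(\ZZ[G])$ for the matrix of the composite $P^0\to P^1\to\ZZ[G]^N$. Over $\Lambda=\ZZ_p[G]$ it represents $\ZZ_p\otimes C_{L,S,T}$, and the modules $U$ and $X$ of \S\ref{border} are $U_p$ and $X_p$.

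\begin{lemma}\label{BinF} For all $a\ge1$ one has $\cB^a(M)\subseteq\ZZ_p\otimes\cF^a$.\end{lemma}

\begin{proof} The right hand side is closed, by (F1), and the reduced norm is continuous. It is thus enough to consider matrices $Q$ as in (\ref{Q}) with entries in $\ZZ[G]$.

Write $Q^\dagger$ for the transpose of $\iota_\#(Q)$. This is the matrix of the $\ZZ$-linear dual of $Q$, and $\Nrd(Q^\dagger)=\iota_\#(\Nrd(Q))$. The cokernel of $M^\dagger$ surjects onto $\cS_S^T(L)$, and it is also the cokernel of $\bigl(\begin{smallmatrix}M^\dagger&C^\dagger\\0&1\end{smallmatrix}\bigr)$. The latter matrix differs from $Q^\dagger$ only in its last $a$ rows, so (F2) applies.
\end{proof}

\subsection{Review of the Strong Stark Conjecture}\label{ssc} The leading term conjecture equates the class of $\gamma_T\theta^*$ in $K_0(\ZZ[G],\RR[G])$ with the Euler characteristic of the pair $(C_{L,S,T},R)$. The Strong Stark Conjecture for $\chi$ is equivalent to the $\chi$-component of this equality over a maximal order; see \cite[\S3]{bf}, \cite[\S12.1]{dals} and \cite[Rem. 5.3]{bms}.

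Replacing $R$ by an injective map $\varphi\in\Hom_G(U,X)$ replaces $\gamma_T\theta^*$ by $\gamma_T\sL(\varphi)$. The $p$-part of the Euler characteristic of $(C_{L,S,T},\varphi)$ is the class of $\ell(\varphi)$. So the conjecture for $\chi$ asserts that
\begin{equation}\label{SS} \gamma_T\sL(\varphi)e_{[\chi]}\in\zeta(\QQ[G])\qquad\text{and}\qquad\gamma_T\sL(\varphi)\co=\ell(\varphi)\co.\end{equation}
The equality is required for every $p$ and every primitive idempotent $e$ of $\zeta(\QQ_p[G])e_{[\chi]}$, with $\co$ as in \S\ref{notation}. Any other map differs from $\varphi$ by an endomorphism of $\QQ\otimes X$, and $\sL$ and $\ell$ both change by its reduced norm. Hence (\ref{SS}) for one injective $\varphi$ implies (\ref{SS}) for all $\varphi$.

\begin{remark}\label{known} The Strong Stark Conjecture is a theorem in the following cases.

(i) $K$ is a function field. This is due to Bae \cite{bae}, and also follows from the leading term formula of Burns and Kakde \cite{bk}.

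(ii) $K$ is totally real and $\chi$ is totally odd. At odd primes this is due to Nickel \cite[Th. 1]{nickelss}. At $2$ it follows from the theorem of Dasgupta, Kakde and Silliman \cite[Th. 1]{dks} and \cite[Prop. 1.6]{nickelss}, as noted in \cite[\S1.2]{dks}.

(iii) $\chi$ is rational-valued. This is due to Tate \cite[Ch. II, Th. 6.8]{tate}.

(iv) $L$ is abelian over $\QQ$. This follows from the work of Burns and Greither \cite{bg} and Flach \cite{flach}.
\end{remark}

\section{Arithmetic properties of Artin $\sL$-invariants}\label{arith}

\subsection{Statement of the main result}

\begin{theorem}\label{main} Let $\chi\in\widehat G$ satisfy the Strong Stark Conjecture. Let $J$ be a possibly empty set of places $v\in S$ with $G_v\subseteq\ker(\chi)$. Set $b:=|J|$ and $n_J:=\prod_{v\in J}|G_v|$. Assume that $b\chi(1)<r(\chi)\le a\chi(1)$ for an integer $a$, and let $\varphi\in\Hom_G(U,X)$.
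\begin{itemize}
\item[(i)] If $r(\psi)>b\psi(1)$ for all $\psi\in\widehat G$, then
\[ \bigl(n_J\cdot\mathfrak f_\chi^{\,a-b}\bigr)^{\chi(1)}\cdot\gamma_T\sL(\varphi)\subseteq\cF^a.\]
\item[(ii)] If $x\in\zeta(\ZZ[G])$ satisfies $xe_\psi=0$ for all $\psi$ with $r(\psi)\le b\psi(1)$, then
\[ x\cdot\bigl(n_J\cdot|G|^{a-b}\bigr)^{\chi(1)}\cdot\gamma_T\sL(\varphi)\cdot\co_\chi\subseteq\cF^a.\]
\end{itemize}
\end{theorem}

\begin{remark} Every character with $r(\chi)>0$ satisfies the inequalities, with $J=\emptyset$ and $a=\lceil r(\chi)/\chi(1)\rceil$. Claim (i) shows that, if $\theta=0$, the factor $|G|$ in (\ref{new}) can be lowered at $\chi$ to its divisor $\mathfrak f_\chi$.
\end{remark}

\begin{remark} Suppose that a proper subset of $S$ consists of $a_0\ge1$ places that split completely in $L$, and take $J$ to contain all but one of them. Then for $a\ge a_0$ and $\epsilon$ as in Theorem \ref{A} one obtains $\Nrd(|G|)^{a-a_0+1}\epsilon\gamma_T\sL^a(\varphi)\in\cF^a$. The corresponding exponent in (\ref{old}) is $a$.
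\end{remark}

\subsection{The proofs of Theorems \ref{main} and \ref{A}}

\subsubsection{} Since $b\chi(1)<r(\chi)\le|S|\chi(1)$, there is a place $v_0$ in $S\setminus J$. Define $\beta:\ZZ[G]^J\to X$ by sending the basis vector at $v$ to $w_v-w_{v_0}$. Define $\alpha:X\to\ZZ[G]^J$ as the restriction of the $G$-homomorphism that sends $w_v$ to $\sum_{g\in G_v}g$ times the basis vector at $v$ if $v\in J$, and to $0$ if $v\notin J$. The composite endomorphism of $\ZZ[G]^J$ is diagonal, with entries $\sum_{g\in G_v}g$.

Fix a prime $p$ and a primitive idempotent $e$ of $\zeta(\QQ_p[G])e_{[\chi]}$. We apply Theorem \ref{algthm} to the matrix $M$ of \S\ref{pres}. Here
\[ n=\chi(1),\qquad c\co=\mathfrak f_\chi\co,\qquad s\cdot\dim_D(X_p)_W=r(\chi),\qquad\mu=n_J^{\chi(1)},\]
the last equality because $G_v\subseteq\ker(\chi)$ for $v\in J$. The $b$-small idempotents are those whose characters $\psi$ satisfy $r(\psi)\le b\psi(1)$.

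Let $y$ be an element of the left hand side of either inclusion in Theorem \ref{main}. By (\ref{SS}), Theorem \ref{algthm} and Lemma \ref{BinF}, one has $y\in\zeta(\QQ[G])$ and $ye\in\cB^a(M)\subseteq\ZZ_p\otimes\cF^a$. Summing over $e$ gives $y\in\ZZ_p\otimes\cF^a$. This holds for all $p$, and so $y\in\cF^a$. This proves Theorem \ref{main}. \qed

\subsubsection{} To deduce Theorem \ref{A}, note that
\[ \epsilon\sL^a(|G|\varphi)={\sum}\,|G|^{a\chi(1)}\sL(\varphi)e_{[\chi]},\]
where the sum is over the Galois conjugacy classes of characters with $\epsilon e_\chi\ne0$ and $r(\chi)=a\chi(1)$. Also, $x\theta=0$ if and only if $xe_\psi=0$ whenever $r(\psi)=0$. So (\ref{new}) follows by applying Theorem \ref{main}(ii), with $J=\emptyset$, to each summand.

The element $x=|G|\sum_{r(\psi)>0}e_\psi$ lies in $\zeta(\ZZ[G])$, annihilates $\theta$ and acts on $\sL^a(|G|\varphi)$ as $|G|$. Finally, cases (i) to (iv) are covered by Remark \ref{known}. \qed

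\subsection{The converse} We now prove Theorem \ref{B}(iii). One implication follows from Theorem \ref{A}, since the Strong Stark Conjecture is invariant under inflation. For the other, assume the stated containments.

For each cyclic subextension $L'/K'$ choose $S$ to contain two places that split completely. Then $\theta=0$, and so $\sL(\varphi)=\sum_{a\ge1}\sL^a(\varphi)$ has rational coefficients. This is Stark's conjecture for $L'/K'$. By Brauer induction, Stark's conjecture holds for all characters of all subgroups of $G$.

Fix $p$ and an isomorphism $\CC\cong\CC_p$. For injective $\varphi$, let $\partial(\chi)$ be the $p$-adic valuation of the $\chi$-component of $\gamma_T\sL(\varphi)\ell(\varphi)^{-1}$. We must show that $\partial$ vanishes. We use the standard properties of this defect (see \cite{chinomega}, \cite[Ch. II]{tate} and \cite{rw}). It is independent of $S$, $T$ and $\varphi$, additive in $\chi$, and invariant under inflation and induction. It vanishes on trivial characters, by the class number formula. Because Stark's conjecture holds, it is also constant on conjugacy classes of characters over $\QQ_p$.

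Suppose first that $L'/K'$ is cyclic of degree prime to $p$. Then $U_p\cong X_p$, and by approximation we can choose $\varphi$ to be bijective at $p$. Let $\chi$ be a character of $L'/K'$, belonging to the idempotent $e$. Lemma \ref{smith}(i) and (F3) show that
\[ \ell(\varphi)\co=h\co=e(\ZZ_p\otimes\cF^{r(\chi)}).\]
The assumed containment therefore gives $\partial(\chi)\ge0$. But the sum of all these $\chi$ is induced from a trivial character, so $\sum_\chi\partial(\chi)=0$. Hence $\partial$ vanishes on every linear character of order prime to $p$ of every subgroup of $G$.

We conclude by the reduction of Ritter and Weiss \cite[Prop. 11]{rw}. By Brauer induction it suffices to treat a linear character $\chi=\chi'\chi''$ of a subgroup $G'$, where $\chi'$ has order prime to $p$ and $\chi''\ne1$ has $p$-power order. The sum of the conjugates of $\chi$ over $\QQ_p(\chi')$ is
\[ {\rm Ind}_{\ker(\chi'')}^{G'}(\chi')-{\rm Ind}_{\ker((\chi'')^p)}^{G'}(\chi').\]
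We have just seen that $\partial$ vanishes on both terms, and so $\partial(\chi)=0$. \qed

\section{Special cases}\label{special}

In this section we prove claims (i) and (ii) of Theorem \ref{B}, and Theorem \ref{C}. We write $e_{\bf 1}$ for the idempotent of the trivial character. Recall from (F3) that $\cF^a\subseteq\ZZ[G]$ if $G$ is abelian.

\subsection{Function fields} The next result shows that the constant in Theorem \ref{main}(ii) is attained for every cyclic group and every choice of $a$, $b$ and $(G_v)_{v\in J}$.

\begin{proposition}\label{sharp} Let $0\le b<a$, and let $\kappa_1,\dots,\kappa_b$ be positive divisors of $\kappa>1$. There exist a cyclic extension of function fields of degree $\kappa$, and $S$, $T$, $\varphi$ and a subset $J$ of $S$, with the following properties. The places of $J$ have decomposition groups of orders $\kappa_1,\dots,\kappa_b$, every non-trivial $\psi$ has $r(\psi)\le b$, and
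\[ \gamma_T\sL^a(\varphi)=\bigl(n_J\kappa^{a-b}\bigr)^{-1}e_{\bf 1}.\]
For an integer $j$ one then has $j\gamma_T\sL^a(\varphi)\in\cF^a$ if and only if $n_J\kappa^{a-b+1}$ divides $j$.
\end{proposition}

\begin{proof} Take $K=\FF_q(t)$ and $L=\FF_{q^\kappa}(t)$, with $q$ large. Let $J$ consist of $b$ places of degrees $\kappa/\kappa_i$. Let $S$ consist of $J$ and $a-b+1$ further places of degree one, and let $T$ consist of one more place of degree one. If $\sigma\in G$ is the $q$-power Frobenius and $u=\psi(\sigma)q^{-s}$, then the $S$-truncated, $T$-modified $L$-series of $\psi$ is
\[ (1-u)^{a-b}\prod_{i=1}^b\bigl(1-u^{\kappa/\kappa_i}\bigr).\]
Its order at $s=0$ is at most $b$ if $\psi$ is non-trivial. For trivial $\psi$ the order is $a$ and the leading term is $(\log q)^a\kappa^bn_J^{-1}$.

Let $\varphi$ be the divisor map. All places of $L$ above $S$ have residue field $\FF_{q^\kappa}$, so $\varphi$ takes values in $X$ and $R=\kappa\log q\cdot\varphi$. This gives the displayed formula. The divisibility condition is necessary since $\cF^a\subseteq\ZZ[G]$. It is sufficient by Theorem \ref{main}(ii) with $x=\kappa e_{\bf 1}$.
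\end{proof}

Taking $b=0$ gives $\gamma_T\sL^a(|G|\varphi)=e_{\bf 1}$, which proves Theorem \ref{B}(i). Taking $b=1$ and $\kappa_1=1$ gives $\theta=0$ and
\begin{equation}\label{jphi}\gamma_T\sL^a(j\varphi)=(j/\kappa)^a\cdot{\sum}_{g\in G}g.\end{equation}
This proves the first assertion of Theorem \ref{B}(ii).

\subsection{Totally real fields} Let $\kappa>1$ be odd and $a\ge2$. Choose a prime $q_0\equiv1\pmod\kappa$, and let $L$ be the subfield of $\QQ(\zeta_{q_0})$ of degree $\kappa$ over $K=\QQ$. Choose distinct primes $q_1,\dots,q_{a-1}$, different from $3$, that are inert in $L$. Set $S:=\{\infty,q_0,\dots,q_{a-1}\}$ and $T:=\{3\}$. The trivial character has order of vanishing $a$ and all others have order $1$, so $\theta=0$.

Let $w_i$ be the unique place of $L$ above $q_i$. The group $U^G$ has a basis $u_i=\pm q_i$ with $0\le i<a$, and $U/U^G$ is torsion-free. By the extension property there is a $G$-homomorphism $\phi:U\to\ZZ[G]$ with $\phi(u_0)=\kappa e_{\bf 1}$ and $\phi(u_i)=0$ for $i\ge1$. Define $\varphi\in\Hom_G(U,X)$ by
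\[ \varphi(u):=\phi(u)(w_0-w_\infty)+\sum_{i=1}^{a-1}{\rm ord}_{w_i}(u)(w_i-w_0).\]
In the basis $y_i:=w_i-e_{\bf 1}w_\infty$ of $e_{\bf 1}(\RR\otimes X)$ one has
\[ R(u_i)=\kappa\log q_i\cdot y_i,\qquad\varphi(u_0)=\kappa y_0,\qquad\varphi(u_i)=y_i-y_0\quad(i\ge1).\]
In addition $\gamma_T\theta^*e_{\bf 1}=(1-3)(-\tfrac12)\prod_i\log q_i\cdot e_{\bf 1}$. Hence $\gamma_T\sL^a(\varphi)=\kappa^{1-a}e_{\bf 1}$, and (\ref{jphi}) holds again. This completes the proof of Theorem \ref{B}. \qed

\subsection{Chinburg-Stark elements} We finally prove Theorem \ref{C}. Fix an injective $\varphi\in\Hom_G(U,X)$ and a place $v_0\ne v_1$ in $S$. Then $e_{[\chi]}w_{v_0}=0$. As $r(\chi)=1$, the map $\varphi\circ R^{-1}$ acts on $e_{[\chi]}(\RR\otimes X)$ as multiplication by its reduced norm. So the unique $\varepsilon\in\RR\otimes U$ with $R(\varepsilon)=y\gamma_T\theta^*w_{v_1}$ is
\[ \varepsilon=y\cdot\gamma_T\sL(\varphi)\cdot\varphi^{-1}\bigl(e_{[\chi]}(w_{v_1}-w_{v_0})\bigr).\]
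By (\ref{SS}) it lies in $\QQ\otimes U$.

Fix $p$ and a primitive idempotent $e$ of $\zeta(\QQ_p[G])e_{[\chi]}$, and use the notation of \S\ref{alg} for the matrix $M$ of \S\ref{pres}. Since $r(\chi)=1$, we have $D=E$, and $\mathcal U$ and $\mathcal X$ have rank one. By (\ref{SS}) and Lemma \ref{smith}(i), the map $\gamma_T\sL(\varphi)\varphi_W^{-1}$ sends $\mathcal X$ onto $h\,\mathcal U$. The rows of the matrix $e(w_{v_1}-w_{v_0})$ lie in $\mathcal X$, and $ye\in c\co$. Therefore
\begin{equation}\label{eps} e\varepsilon\in hc\cM^N\subseteq\Lambda^N.\end{equation}
Summing over $e$ shows that $\varepsilon$ lies in $\Lambda^N\cap(\QQ_p\otimes U)=U_p$. This holds for every $p$, so $\varepsilon\in U$. As $R(\varepsilon)$ is supported above $v_1$, in fact $\varepsilon\in\co^\times_{L,S',T}$.

The quotient of $\Lambda^N$ by $(\co^\times_{L,S',T})_p$ is torsion-free, so $\phi$ extends to $\Lambda^N$. By (\ref{eps}), it follows that $e\phi(\varepsilon)\in hc\cM$. It remains to prove that $hc\cM$ annihilates $\Cl^T_{S'}(L)_p$.

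By \cite[\S2]{bks} (see also \cite[\S3.1]{bms}) there is a surjection $\cS_S^T(L)\to\cS_{S'}^T(L)$ whose kernel is a quotient of the free abelian group on the places above $S\setminus S'$. Moreover, the torsion subgroup of $\cS_{S'}^T(L)$ is the Pontryagin dual $\Cl^T_{S'}(L)^\vee$. We view these as right modules by means of $\iota_\#$. Then $\cS_S^T(L)_p$ is the quotient $\Lambda^N/M\cdot\Lambda^N$ of the module of column vectors.

Let the column $z$ represent a preimage of an element of $\Cl^T_{S'}(L)^\vee_p$. A non-zero integer multiple of its class lies in the kernel of the above surjection. No conjugate of $\chi$ occurs in this kernel, because $V_\chi^{G_v}=0$ for $v\in S\setminus S'$. Hence $ze\in M\cdot A^N$, and Lemma \ref{smith}(ii) shows that $hc\cM$ annihilates the class of $z$. So $hc\cM$ annihilates $\Cl^T_{S'}(L)_p^\vee$ on the right, and therefore $\Cl^T_{S'}(L)_p$ on the left. This proves Theorem \ref{C}. \qed

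\end{document}
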